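\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Existence and number of linear local modes induced by intrinsic
localized modes in a monatomic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small vibrations about an intrinsic localized mode (ILM) of the infinite
chain with hard quartic anharmonicity are treated without the rotating
wave approximation. It is proved that at every energy there is a
spectrally stable ILM, and that it carries at least one linear local
mode. At high energy $E$ this ILM is even, and the number of its linear
local modes grows without bound, as $2\log_3\ln E+O(1)$. The thresholds
at which they leave the phonon band are found asymptotically.
\end{abstract}

\maketitle

\section{Introduction}

A perfect anharmonic lattice can confine vibrational energy to a few
atoms \cite{ST,Page}. Such excitations are known as intrinsic localized
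modes (ILMs) or discrete breathers \cite{review}. For the monatomic
chain their existence has been proved by variational \cite{AKK} and
center manifold \cite{James} methods. Numerically the even ILM is stable
and the odd one is not \cite{SPS}. Spectral stability has been proved
for strongly localized ILMs continued from the purely anharmonic chain
\cite{Yosh} and, with computer assistance, for individual solutions in
chains of this type \cite{AK}.

An ILM stiffens the springs around it and can therefore bind small
vibrations. Such internal modes are familiar from numerical Floquet
spectra \cite{internal}. Hizhnyakov, Shelkan, Klopov, Kiselev and
Sievers \cite{HSKKS} called them linear local modes (LLMs). Using the
rotating wave approximation (RWA) with a one-mode correction, they
predicted that a sufficiently strong even ILM has one odd and one even
LLM, and they confirmed this by molecular dynamics (MD). The same two
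modes figure in the recent MD study \cite{SKH}. These works do not
settle whether the exact equations require a minimum amplitude for an
LLM, what the sign of the RWA error is, or how many LLMs there can be.

Here we address these questions for the exact equations of the infinite
chain. First we construct an ILM of any given energy and prove that it
is spectrally stable. Next we derive a counting rule for its LLMs, in
which the RWA gives lower bounds, and show that at least one LLM is
present at every energy. Finally we prove that at high energy the ILM is
even and acquires an infinite sequence of LLMs of alternating parity.
To our knowledge the stability at all energies, the absence of a
threshold and this sequence have not been established before.

Several ideas are borrowed. In finite dimensions, a symmetric convex
energy surface is known to carry an elliptic periodic orbit \cite{DDE};
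our stability result is an infinite-lattice counterpart. The counting
argument is related to Aubry's band analysis of Krein signatures
\cite{Aubry} and to the energy criterion of Ref.~\cite{KCP}. Separation
of variables and faster than exponential decay in purely quartic chains
are also known \cite{homog}.

\section{Theory}

The displacements $U_n$ of the atoms obey
\[
\ddot U_n=\sum_{n'=n\pm1}\big[k_2(U_{n'}-U_n)+k_4(U_{n'}-U_n)^3\big],
\qquad k_2,k_4>0 .
\]
We choose units with $k_2=k_4=1$, so that the top phonon frequency is
$\omega_m=2$. Put $u_n=(-1)^nU_n$ and $y_n=(Bu)_n=u_n+u_{n+1}$. Then
$B^*B=BB^*=4+\Delta$, where $\Delta$ is the second difference, and
\begin{equation}
\ddot u=-B^*(y+y^3). \label{eom}
\end{equation}
Powers are taken site by site. Scalar products and $|\cdot|$ refer to
$\ell^2$, and $\langle\cdot\rangle$ is the time average. The letter $C$
denotes positive constants.

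We seek an ILM of frequency $\omega_L$ with $u(t+T)=-u(t)$, where
$T=\pi/\omega_L$. Small vibrations about it satisfy
\begin{equation}
\ddot q=-D(t)q,\qquad D=B^*(1+3y^2)B,\qquad D(t+T)=D(t). \label{lin}
\end{equation}
If $q(t)$ is a solution, so are $q(t+T)$ and $\dot u$. Hence the two
Wronskians
\[
\delta E(q)=\dot u\cdot\dot q-\ddot u\cdot q,\qquad
\sigma(q)=\dot q(t)\cdot q(t+T)-\dot q(t+T)\cdot q(t)
\]
are constant in time. The first is the change in energy caused by $q$.

An {\em LLM of frequency} $\omega_l\in(\omega_m,\omega_L]$ is a
square-summable complex solution of Eq.~(\ref{lin}), not a multiple of
$\dot u$, for which
\begin{equation}
\delta E(q)=0,\qquad
q(t+T)=e^{i\omega_lT}q(t)+{\rm const}\cdot\dot u(t). \label{LLM}
\end{equation}
LLMs are counted modulo $\dot u$. This definition excludes mere changes
of the energy or phase of the ILM. For $\omega_l<\omega_L$ the last term
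can be removed by adding a multiple of $\dot u$ to $q$. An LLM with
$\omega_l=\omega_L$ will be called {\em soft}.

\subsection{ILM of least action}

Let $\tau=\omega_Lt$, and let a prime denote $d/d\tau$. Let $X$ be the
Hilbert space of real $\ell^2$-valued functions with
$u(\tau+\pi)=-u(\tau)$ and finite $K$, where
\[
K=\tfrac12\langle|u'|^2\rangle,\qquad
P=P_2+P_4=\tfrac12\sum_n\langle y_n^2\rangle
+\tfrac14\sum_n\langle y_n^4\rangle .
\]
On $X$ one has $P_2\le4K$ and $\sum_n\max_\tau u_n^2\le CK$. Fix $E>0$.
Following the Maupertuis principle, we minimize over $u\ne0$ the quantity
\[
J(u)=\max_{k>0}F(\sqrt k\,u),\qquad F=K(E-P).
\]
For $K(u)=1$ we have $J=\max_k k(E-P_2k-P_4k^2)$, which has negative
derivatives with respect to $P_2$ and $P_4$. The infimum $J_*$ is
positive. The normalized trial function $u_n\propto e^{-|n|/R}\cos\tau$
has $P_2=4-O(R^{-2})$, while $P_4$ is of order $1/R$. Taking $R$ large
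gives
\begin{equation}
J_*<E^2/16 . \label{strict}
\end{equation}

Two rearrangements simplify a minimizing sequence. First, replace each
$|u_n|$ by its symmetric decreasing rearrangement on
$[-\pi/2,\pi/2]$. This vanishes at the ends and can be continued
antiperiodically. By the P\'olya--Szeg\H{o} and Hardy--Littlewood
inequalities \cite{LL}, $K$ does not increase, and $P_2$ and $P_4$ do
not decrease.

Second, at each $\tau$ in this interval place the values $u_n$ in
decreasing order on the sites $1,0,2,-1,3,\dots$. Sorting is a
contraction in $\ell^2$, so $K$ does not increase. The sums
$\sum_n(u_n^iu_{n+1}^j+u_n^ju_{n+1}^i)$ do not decrease. Indeed, they
are integrals, over nested level sets $S\subset S'$, of the number of
neighboring pairs in $S\times S'$. That number is at most
$2|S|-2+\min(2,|S'|-|S|)$, and our ordering attains this bound. Thus
neither rearrangement increases $J$.

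Take a rearranged minimizing sequence with $K=1$ and weak limit $u$. It
converges uniformly at each site and obeys $u_n^2\le C/|n|$. Hence $P_4$
converges to $P_4(u)$. With $\rho=1-K(u)$, the upper limit of $P_2$ is
at most $P_2(u)+4\rho$. Therefore
\[
J_*\ge k\,[E-P(\sqrt k\,u)-4k\rho]\qquad\mbox{for all }k>0 .
\]
By Eq.~(\ref{strict}), $u\neq0$. Suppose that $\rho>0$. Let $\hat k$
realize $J(u)$, and let $\hat K,\hat P$ be the corresponding values of
$K,P$. Choose $\theta\in(0,1)$ so that $k=\theta\hat k$ satisfies
$k\rho=(1-\theta)E/8$. The Cauchy inequality gives the contradiction
\[
J_*\ge\Big[\theta\hat K+(1-\theta)\frac E8\Big]
\Big[\theta(E-\hat P)+(1-\theta)\frac E2\Big]
\ge\Big[\theta\sqrt{J_*}+(1-\theta)\frac E4\Big]^2>J_* .
\]
So $\rho=0$, the convergence is strong, and $u$ is a minimizer.

Rescale $u$ so that the maximum over $k$, which is nondegenerate, lies
at $k=1$. Then $u$ is a critical point of $F$. It solves
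Eq.~(\ref{eom}) with $\omega_L^2=(E-P)/K$, and its energy is
$\omega_L^2K+P=E$. From now on ``the ILM'' means any such rearranged
minimizer. It is even in time, and for $|\tau|\le\pi/2$
\begin{equation}
y_0\ge y_1\ge y_{-1}\ge y_2\ge y_{-2}\ge\dots\ge0 . \label{order}
\end{equation}

Define the nonnegative first harmonics $A_n=2\langle u_n\cos\tau\rangle$
and $R_n=2\langle y_n^3\cos\tau\rangle$. They satisfy exactly
\begin{equation}
4\epsilon A_n-(\Delta A)_n=R_n+R_{n-1},\qquad
4\epsilon=\omega_L^2-4 . \label{harm}
\end{equation}
If one $A_n$ vanished, so would its neighbors; hence all $A_n>0$. If
$\epsilon\le0$, then $A_n$ would be concave, positive and decaying,
which is impossible. Thus $\omega_L>\omega_m$.

\subsection{Stability of small vibrations}

For $w\in X$ and real $c$ define
\[
Q(w)=\langle|\dot w|^2-w\cdot Dw\rangle,\qquad
\tilde Q(w,c)=Q(w)-4c\langle\dot u\cdot\dot w\rangle
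+c^2\langle|\dot u|^2\rangle .
\]
Direct differentiation gives $F''(w,w)=K\min_c\tilde Q(w,c)$. Since $u$
minimizes $J$, the form $F''$ is nonnegative on a hyperplane. Also
$Q(u)=-2\sum\langle y_n^4\rangle<0$. Hence $\tilde Q$ has exactly one
negative direction. With orthogonality understood in the sense of
$\tilde Q$, this implies:

\smallskip
($*$) On the orthogonal complement of a negative vector, $\tilde Q$ is
nonnegative and vanishes only on $\ker\tilde Q$.
\smallskip

Let $q$ be any real solution of Eq.~(\ref{lin}). On $[0,T]$ put
\[
\zeta=q+ct\dot u,\qquad d=\tfrac12[q(0)+q(T)],\qquad w=\zeta-d .
\]
Because $\dot u(0)=\dot u(T)=0$, we have $w(T)=-w(0)$, so $w$ extends to
an element of $X$. Write $v(q,c)=(w,c)$. Using
$\ddot\zeta+D\zeta=2c\ddot u$ and integrating by parts, we get
\[
TQ(w)=\big[(\zeta-2d)\cdot(\dot\zeta-2c\dot u)\big]_0^T
+2cT\langle\dot u\cdot\dot\zeta\rangle-T\,d\cdot\langle D\rangle d .
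\]
The boundary term equals $\sigma-cT\delta E$. A further integration by
parts gives
$2\langle\dot u\cdot\dot\zeta\rangle=\delta E+c\langle|\dot u|^2\rangle$.
Consequently
\begin{equation}
\tilde Q(v(q,c))=\sigma(q)/T-2c\,\delta E(q)-d\cdot\langle D\rangle d .
\label{key}
\end{equation}

In particular $v_0=v(0,1)$ is a null vector, and its pairing with
$v(q,c)$ is $-\delta E(q)$. Some solutions have $\delta E\neq0$, so
$v_0\notin\ker\tilde Q$. By ($*$), no negative vector is orthogonal to
$v_0$. Therefore
\begin{equation}
\sigma(q)\ge T\,d\cdot\langle D\rangle d\ge0
\qquad\mbox{whenever }\delta E(q)=0 . \label{sigma}
\end{equation}

We also need the case of equality. If $(w,c)\in\ker\tilde Q$, then
$\ddot w+Dw=2c\ddot u$ for all $t$. So $q=w-ct\dot u$ solves
Eq.~(\ref{lin}), and
\begin{equation}
q(t+T)=-q(t)+cT\dot u(t),\qquad\delta E(q)=0, \label{soft}
\end{equation}
the last relation by orthogonality to $v_0$. Now let
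$\delta E(q)=\sigma(q)=0$. Then $d=0$, and $v(q,0)$ is a null vector of
the nonnegative form on $v_0^\perp$. It is thus orthogonal to all of
$v_0^\perp$, which means that $v(q,c)\in\ker\tilde Q$ for some $c$.
Hence $q$ satisfies Eq.~(\ref{soft}).

Consider the map $(q,\dot q)(0)\mapsto(q,\dot q)(T)$ on
$\ell^2\times\ell^2$. Since $y_n\to0$ as $|n|\to\infty$, it is a compact
perturbation of the map for the harmonic chain. The spectrum of the
latter is the arc $e^{i\nu T}$, $|\nu|\le2$, whose complement is
connected. Any further spectrum therefore consists of eigenvalues.

Let $q(t+T)=\mu q(t)$ with $q\ne0$ and $\mu\ne-1$. Then
$\delta E=-\mu\,\delta E$, so $\delta E=0$. The real and imaginary parts
of $q$ cannot both satisfy Eq.~(\ref{soft}), since that would make $q$
a multiple of $\dot u$. Hence
$\sigma({\rm Re}\,q)+\sigma({\rm Im}\,q)>0$. This constant is multiplied
by $|\mu|^2$ under $t\to t+T$, so $|\mu|=1$. For $\mu=e^{i\nu T}$ it
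equals $2\sin(\nu T)\,{\rm Im}(\bar q\cdot\dot q)$, and so
\begin{equation}
{\rm Im}(\bar q\cdot\dot q)>0\qquad(0<\nu<\omega_L). \label{krein}
\end{equation}

{\bf Result 1.} {\em For every $E>0$ the infinite chain has an ILM of
energy $E$, with $\omega_L>\omega_m$, whose entire Floquet spectrum lies
on the unit circle.}

\subsection{Frequencies and number of LLMs}

For $2<\nu\le\omega_L$ let $\lambda_0(\nu)\ge\lambda_1(\nu)\ge\dots$ be
the max-min values of
\begin{equation}
\frac{\langle\bar q\cdot Dq\rangle}{\langle|\dot q|^2\rangle},\qquad
q=e^{i\nu t}g(t),\quad g(t+T)=g(t). \label{ray}
\end{equation}
The anharmonic part of this quotient is compact, so its essential
spectrum ends at $4/\nu^2<1$. Eigenvalues above this edge form analytic
branches \cite{Kato}, and their eigenfunctions obey
$\lambda\ddot q=-Dq$. LLMs of frequency $\nu<\omega_L$ correspond to
$\lambda=1$. Differentiating Eq.~(\ref{ray}) at fixed $g$ gives
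\begin{equation}
\frac{d\lambda}{d\nu}=-2\lambda\,
\frac{{\rm Im}\langle\bar q\cdot\dot q\rangle}
{\langle|\dot q|^2\rangle}. \label{slope}
\end{equation}
By Eq.~(\ref{krein}), in $(2,\omega_L)$ a branch can meet the level 1
only with negative slope. Each $\lambda_j$ therefore meets it at most
once there.

It remains to examine the end point $\nu=\omega_L$. Suppose that there
is no soft LLM. By Eq.~(\ref{soft}), $\ker\tilde Q$ is then spanned by
$(\dot u,0)$. By ($*$), $\ker Q$ is spanned by $\dot u$. Hence
$\lambda_0>\lambda_1=1>\lambda_2$ at $\nu=\omega_L$, and the slope of
$\lambda_1$ vanishes there because $\dot u$ is real.

Expand its eigenfunction as $\dot u+i(\nu-\omega_L)q_1+\dots$, and put
$q_2={\rm Re}\,q_1$. Then $q_2$ solves Eq.~(\ref{lin}), with
\[
q_2(t+T)=-q_2(t)-T\dot u(t),\qquad\sigma(q_2)=-T\delta E(q_2).
\]
The function $w=q_2-t\dot u$ is antiperiodic and solves
$\ddot w+Dw=-2\ddot u$. So $v(q_2,-1)$ is orthogonal to the negative
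vector $(u,0)$, and it is not in the kernel. By ($*$) and
Eq.~(\ref{key}), $\delta E(q_2)=\tilde Q(v(q_2,-1))>0$. Along this branch
\[
{\rm Im}\langle\bar q\cdot\dot q\rangle
=(\nu-\omega_L)\,\delta E(q_2)+O\big((\nu-\omega_L)^2\big).
\]
Equation (\ref{slope}) now shows that $\lambda_1<1$ just below
$\omega_L$. Thus every $\lambda_j$ with $j\geq1$ that exceeds 1
somewhere produces exactly one LLM, and $\lambda_0$ produces none.

The RWA replaces $D$ by $\langle D\rangle$. This describes a static
chain with springs $1+\beta_n$, where $\beta_n=3\langle y_n^2\rangle$
is evaluated on the exact ILM. Let $\Omega_0\ge\Omega_1\ge\dots$ be the
frequencies of its local modes above the band. Restricting
Eq.~(\ref{ray}) to constant $g$ gives
$\lambda_j(\nu)\ge\Omega_j^2/\nu^2$.

{\bf Result 2.} {\em Suppose there is no soft LLM, and let
$2<\nu<\omega_L$. The number of LLMs with frequency above $\nu$ is one
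less than the number of $\lambda_j(\nu)>1$. For each static local mode
with $j\ge1$ there is a $j$th LLM, in order of decreasing frequency, and
$\Omega_j\le\omega_j<\omega_L$.}

For an even ILM, $u_{1-n}=u_n$, the argument applies to each parity
separately. The branch $\lambda_0$ is then even.

\subsection{Absence of an amplitude threshold}

We now show that $\Omega_1$ always exists. Put $a_n=A_n+A_{n+1}$,
$e_n=A_n-A_{n+1}$ and $R_n=c_na_n^3$. The only information needed about
the higher harmonics is
\begin{equation}
\tfrac12<\pi^2/16\le c_n\le3\pi^2(\pi^2-8)/64<1 . \label{cn}
\end{equation}
The lower bound is Jensen's inequality for the measure
$\cos\tau\,d\tau$ on $[0,\pi/2]$.

For the upper bound, note that $\ddot y=-(4+\Delta)(y+y^3)\le0$ on this
interval. So $y_n$ is concave and decreasing, and $y_n(\pi/2)=0$. Let
$Y\propto\pi/2-\tau$ have the same first harmonic as $y_n$. Then $y_n-Y$
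changes sign once, from minus to plus, while $y_n^2+y_nY+Y^2$ decreases.
Hence $\int(y_n^3-Y^3)\cos\tau\,d\tau\le0$. Evaluating the integrals for
$Y$ gives the bound.

Next define
$I_n=4\epsilon A_nA_{n+1}-e_n^2=\epsilon a_n^2-(1+\epsilon)e_n^2$.
Multiplying Eq.~(\ref{harm}) by $A_{n-1}-A_{n+1}$ yields
\[
I_{n-1}-I_n=(a_{n-1}-a_n)(R_{n-1}+R_n).
\]
For $a\ge b\ge0$ one has $(a-b)(a^3+b^3)\ge(a^4-b^4)/2$. We sum from
$+\infty$ when $n\ge0$ and from $-\infty$ when $n<0$. With
Eqs.~(\ref{order}) and (\ref{cn}) this gives $I_n\ge a_n^4/4$.

Multiplying Eq.~(\ref{harm}) by $A_n$ and summing gives
\[
\epsilon\sum a_n^2+(1+\epsilon)\sum e_n^2=\sum c_na_n^4<\sum a_n^4 .
\]
Subtracting $\sum I_n$, we obtain
\begin{equation}
\sum e_n^2<\tfrac38\sum a_n^4 . \label{virial}
\end{equation}

The static local modes are counted by the positive directions of
\begin{equation}
H(\xi)=\xi\cdot(\langle D\rangle-4)\xi
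=\sum\beta_n(\xi_n+\xi_{n+1})^2-\sum(\xi_{n+1}-\xi_n)^2 . \label{H}
\end{equation}
Bessel's inequality gives $\beta_n\ge\frac32a_n^2$, and therefore
\[
\beta_n(\xi_n+\xi_{n+1})^2\ge2a_ne_n(\xi_n+\xi_{n+1})-\tfrac23e_n^2 .
\]
Take any $\xi$ with $\xi_{n+1}-\xi_n=A_n^2+A_{n+1}^2$. Since
$a_ne_n=A_n^2-A_{n+1}^2$, summation by parts and Eq.~(\ref{virial}) give
\[
H(\xi)\ge\sum(A_n^2+A_{n+1}^2)^2-\tfrac23\sum e_n^2
\ge\tfrac14\sum a_n^4-\tfrac23\sum e_n^2>0 .
\]
The additive constant in $\xi$ is free, and $H$ is also positive on
nonzero constants. So $H$ is positive definite on a two-dimensional
space of bounded sequences. A distant and slow cutoff changes $H$
arbitrarily little and brings this space into $\ell^2$. Hence
$\Omega_1>2$, and Result 2 applies.

{\bf Result 3.} {\em At every energy $E>0$ the ILM has at least one LLM.
Either it has a soft LLM, or it has one with
$\omega_m<\Omega_1\le\omega_1<\omega_L$.}

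\subsection{ILM at high energy}

For $K=1$ we have $E^{-3/2}J=\max_kk(1-P_2kE^{-1/2}-P_4k^2)$. As
$E\to\infty$, the normalized minimizers therefore form a maximizing
sequence for $P_4$. As before, $P_4$ passes to weak limits. Any weak
limit thus maximizes $P_4/K^2$ and has $K=1$, so the convergence is
strong. It follows that $E/\omega_L^4$ tends to a positive constant and
that $\tilde u=u/\omega_L$ converges in $X$ along subsequences. It obeys
\begin{equation}
\tilde u''=-B^*(\omega_L^{-2}\tilde y+\tilde y^3),\qquad
\tilde y=B\tilde u . \label{scaled}
\end{equation}

Let $\phi$ be the solution of $\phi''=-\phi^3$ that is positive between
its zeros at $\pm\pi/2$. It is the extremal of the inequality
$\|f\|_4\le C\|f'\|_2$ for scalar antiperiodic $f$. Its quadrature,
together with Euler's identity
$\int_0^1(1-s^4)^{-1/2}ds\int_0^1s^2(1-s^4)^{-1/2}ds=\pi/4$, gives
$\langle\phi^2\rangle=2/\pi$.

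The bound $\|y_n\|_4\le C(\|u_n'\|_2+\|u_{n+1}'\|_2)$ is attained by
multiples of $\phi$. Hence the limit has the form
$\tilde u_n=\alpha_n\phi$. With $b=B\alpha$,
\begin{equation}
b_n=b_{n-1}^3+2b_n^3+b_{n+1}^3,\qquad b_n>0 . \label{b}
\end{equation}
The operator $B^*b^2B$ has the eigenvector $\alpha$ with eigenvalue 1.
Since $\alpha$ maximizes $\sum b_n^4/|\alpha|^4$, the second variation
shows that all its other eigenvalues are at most $1/3$. The same holds
for $W=b(4+\Delta)b$, which has the same nonzero eigenvalues. We use
this condition to identify $b$.

{\em Tails.} Put $x_n=b_n/b_0$, $x=x_1$, $z=x_{-1}$ and
$L=b_0^{-2}=2+x^3+z^3$. The $x_n$ are ordered as in Eq.~(\ref{order}).
Restricting $W$ to the sites $\pm1$ gives $6z^2\le L$.

For $n\ge1$ we have $Lx_{n+1}\le x_n^3+3x_{n+1}^3$. Thus
$\theta=Lx_{n+1}/x_n^3$ is at most 2. Since $L\ge2+x_n^3\ge3x_n$, it
also satisfies $\theta\le1+\theta^3/9$. Together these force
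$\theta<1.2$. The left tail is treated in the same way, so
\begin{equation}
x_{\pm(n+1)}\le0.4\,x_{\pm n}^2\qquad(n\ge1). \label{tail}
\end{equation}

{\em Center.} The function $\chi(s)=(1-s)^3(1+s)/s$ is decreasing and
convex on $(0,1]$. At $n=\pm1$, Eq.~(\ref{b}) reads
$z^3=\chi(x)+x_2^3/x$ and $x^3=\chi(z)+x_{-2}^3/z$. Hence
\[
\chi(z)\le x^3,\qquad z^3\le\chi(x)+0.064\,x^5 .
\]
As $\chi(0.35)>1$, we have $z>0.35$ and $z^3>0.042$. The upper bound on
$z^3$ is convex in $x$. At $x=0.7$, $0.8$, $0.9$, $1$ it is at most
$0.077$, $0.04$, $0.04$, $0.064$. This excludes $0.8\le x\le0.9$. It
also excludes $0.7\le x\le0.8$, where it would give $z<0.43$ and
$\chi(z)>0.61>x^3$.

If $x\ge0.9$, then $2.729\le L\le2.064+x^3$. On the sites $0,\pm1$ the
matrix ${\rm diag}(L/3x_n^2)-(4+\Delta)$ has at most one negative
eigenvalue, and its central entry is negative. The Schur complement of
that entry must be nonnegative. With $h=1/(2-L/3)$, this requires
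\[
\Big(\frac L{3x^2}-2+h\Big)\Big(\frac L{3z^2}-2+h\Big)\ge h^2>0.82,
\]
with both factors nonnegative. The second factor is below $7.4$. The
first is at most $(2.064+x^3)/(3x^2)-2+3/(3.936-x^3)$, which is convex
and below $0.085$ at $x=0.9$ and $x=1$. The product is below $0.63$, a
contradiction. Therefore $x<0.7$.

{\em Symmetry.} Put $\delta_n=x_n-x_{-n}\ge0$ and
$\gamma_n=x_n^2+x_nx_{-n}+x_{-n}^2$ for $n\ge1$. By Eq.~(\ref{tail}),
$\gamma_n<0.116$ for $n\ge2$. Equation (\ref{b}) gives
\[
(L-2\gamma_1)\delta_1=\gamma_2\delta_2,\qquad
(L-0.464)\sum_{n\ge2}\delta_n\le\gamma_1\delta_1 .
\]
It also gives $s=x+z=2-(2-x_2^3-x_{-2}^3)/L$, so $0.7<s<1.262$. Using
$xz\le s^2/4$, we find
\[
L-2\gamma_1=2-2s^2+s^3-xz(3s-2)\ge2-\tfrac32s^2+\tfrac14s^3>0.11 .
\]
In particular $\gamma_1<L/2$, so $\delta_2\le0.66\,\delta_1$. Then
$0.11\,\delta_1\le0.077\,\delta_1$, and all $\delta_n$ vanish.

{\em Uniqueness.} Now $0\le x^3-\chi(x)\le0.064\,x^5<0.011$, which gives
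$0.58<x<0.59$, $L>2.39$ and $x_2<0.14$. This is the even pattern of
Ref.~\cite{Page}. Let two such solutions differ by $\delta$ in the
supremum norm. The equation at $n=1$ is $2x^4-2x^3+2x-1=x_2^3$, and its
left side has slope above $1.5$. So the values of $x$ differ by at most
$0.04\,\delta$. The equations
$x_n=(x_{n-1}^3+2x_n^3+x_{n+1}^3)/(2+2x^3)$ bound the differences at
$n\ge2$ by $0.7\,\delta$. Hence $\delta=0$.

{\em Nondegeneracy.} Since $\sum_{n\ge1}x_n^2<0.37$, the trace of $W$ is
below $0.31$ on odd sequences and below $1.15$ on even ones. So every
eigenvalue $\mu$ of $B^*b^2B$ other than 1 is strictly below $1/3$. In
the limit, the corresponding component of Eq.~(\ref{lin}) is
$f''=-3\mu\phi^2f$. It has no nonzero antiperiodic solution, because the
Cauchy inequality and the extremality of $\phi$ give
$\langle\phi^2f^2\rangle\le\langle f'^2\rangle$.

Along $\alpha$ the solutions are $\phi'$ and $\phi+\tau\phi'$. The
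second is not antiperiodic and has $\delta E\ne0$. Thus the kernels of
the limiting forms $Q$ and $\tilde Q$ contain only the phase shift.
These forms are Fredholm, and the rescaled forms at finite $E$ converge
to them in norm. Hence there is no soft LLM at high energy.

On functions even in $\tau$ the limiting $Q$ is invertible. By the
implicit function theorem, Eq.~(\ref{scaled}) has a unique such solution
near $\alpha\phi$, and $\tilde u=\alpha\phi+O(\omega_L^{-2})$. Its
mirror image is another such solution, so the ILM is exactly even.

\subsection{LLMs induced by the even ILM}

Let $b_n^+$ and $b_n^-$ be the supremum and infimum of
$\tilde y_n/\phi$ on $|\tau|<\pi/2$. Both functions vanish at the ends,
and $\phi$ is concave, so bounds on second derivatives give bounds on
this ratio. Equations (\ref{scaled}) and (\ref{order}) yield, uniformly
in $n\ge0$,
\begin{equation}
b_n^\pm=b_n+O(\omega_L^{-2}),\qquad
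b_{n+1}^+\le C\,[\omega_L^{-2}+(b_n^+)^2]\,b_n^+ . \label{bpm}
\end{equation}
The static chain bounds the number of LLMs from below. To bound it from
above we must control the time oscillatory terms.

Let $2<\nu<3$. In Eq.~(\ref{ray}) write $g=\xi+r(\tau)$, with $\xi$
constant and $\langle\phi^2r\rangle=0$. The problem
$f''=-\Lambda\phi^2f$ has the lowest antiperiodic eigenvalues 1 and 3,
with eigenfunctions $\phi$ and $\phi'$. By the oscillation theorem
\cite{Eastham}, its first nonzero periodic eigenvalue $\Lambda$ exceeds
3. Hence $\Lambda\langle\phi^2|r|^2\rangle\le\langle|r'|^2\rangle$.
Since $\|b^+B\|\to1$, the anharmonic part of
$\langle\bar q\cdot Dq-|\dot q|^2\rangle$ is at most
\[
\frac6\pi\,\omega_L^2|b^+B\xi|^2
+\Big(\frac3\Lambda+o(1)\Big)\omega_L^2\langle|r'|^2\rangle .
\]
By Fourier expansion, the remaining part is at most
\[
-|\nabla(\xi+\langle r\rangle)|^2
-(1-o(1))\,\omega_L^2\langle|r'|^2\rangle ,
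\]
where $\nabla$ is the first difference. Moreover
\[
|\nabla(\xi+\langle r\rangle)|^2\ge(1-\omega_L^{-1})|\nabla\xi|^2
-4\omega_L|\langle r\rangle|^2,\qquad
|\langle r\rangle|^2\le C\langle|r'|^2\rangle .
\]
For large $\omega_L$ the terms containing $r$ have a nonpositive sum.
The number of $\lambda_j(\nu)>1$ is therefore at most the number of
positive directions of Eq.~(\ref{H}) with $\beta_n$ replaced by
\[
\beta_n^+=\frac6\pi\,\frac{(\omega_Lb_n^+)^2}{1-\omega_L^{-1}} .
\]

We now count the modes of both static chains at once. Passing from
$B^*(1+\beta)B$ to $(1+\beta)^{1/2}BB^*(1+\beta)^{1/2}$ shows that $H$
has, in each parity, as many positive directions as
\begin{equation}
\sum V_nh_n^2-\sum(h_{n+1}-h_n)^2,\qquad
V_n=\frac{4\beta_n}{1+\beta_n}. \label{V}
\end{equation}
By Eq.~(\ref{b}), $b_{n+1}/b_n^3\to1$, so $3^{-n}\ln(1/b_n)$ has a
positive limit. Define the integer $p$ and the numbers $\Gamma,\eta$ by
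\begin{equation}
b_p^{-1/2}\le\omega_L<b_{p+1}^{-1/2},\qquad
\Gamma=\frac6\pi\,\omega_L^2b_p^2,\qquad\eta=b_{p-1}. \label{window}
\end{equation}
Then $(\omega_Lb_{p-1})^{-2}=O(\eta)$, $\omega_L^{-1}=O(\eta)$ and
$b_{p+1}<\omega_L^{-2}$. For both $\beta$ and $\beta^+$,
Eq.~(\ref{bpm}) gives
\[
V_n=4-O(\eta)\ \ (|n|<p),\qquad
V_p=\frac{4\Gamma}{1+\Gamma}+O(\eta),\qquad
\sum_{n>p}(n-p)V_n=O(\eta).
\]

For the outer sites we use
$h_n^2\le2h_p^2+2(n-p)\sum_{k\ge p}(h_{k+1}-h_k)^2$. It shows that their
total contribution to Eq.~(\ref{V}) is at most $C\eta h_p^2$. A slowly
decaying $h$ makes this contribution arbitrarily close to zero.

On the inner sites $|n|<p$ the matrix is $4+\Delta+O(\eta)$. Its
smallest eigenvalue is positive and of order $p^{-2}$. These sites
supply $p$ even and $p-1$ odd positive directions. At $\eta=0$ the
stationary inner values for given $h_p$ are $h_n=(-1)^{p-n}h_p$ in the
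even case and $h_n=(-1)^{p-n}(n/p)h_p$ in the odd case. Eliminating the
inner sites leaves $2h_p^2$ times
\[
V_p-2+O(p^4\eta)\quad\mbox{(even)},\qquad
V_p-2+1/p+O(p^4\eta)\quad\mbox{(odd)}.
\]
One further mode of the given parity exists when this coefficient is
positive. The upper and lower counts thus agree except within
$O(p^4\eta)$ of $\Gamma=1$ and of $\Gamma=(2p-1)/(2p+1)$. These
intervals are far narrower than their separation. Removing the even
branch $\lambda_0$, as Result 2 prescribes, gives Table 1.

\medskip
\noindent{\bf Table 1.} Exact numbers of LLMs of the even ILM for large
$p$, with $p$ and $\Gamma$ given by Eq.~(\ref{window}). Intervals of
width $O(p^4b_{p-1})$ about the two thresholds are excluded. Within
them, the count equals one of the two adjacent values.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
range of $\Gamma$ & odd LLMs & even LLMs\\
\hline
$\Gamma<(2p-1)/(2p+1)$ & $p-1$ & $p-1$\\
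$(2p-1)/(2p+1)<\Gamma<1$ & $p$ & $p-1$\\
$\Gamma>1$ & $p$ & $p$\\
\hline
\end{tabular}
\end{center}

{\bf Result 4.} {\em At all sufficiently high energies the ILM is even,
has no soft LLM, and has $2\log_3\ln E+O(1)$ LLMs. For large $p$ the
$p$th odd and the $p$th even LLM appear at}
\begin{equation}
\Big(\frac{\omega_L}{\omega_m}\Big)^2_{\rm odd}
=\frac{2p-1}{2p+1}\,\frac{\pi}{24\,b_p^2},\qquad
\Big(\frac{\omega_L}{\omega_m}\Big)^2_{\rm even}
=\frac{\pi}{24\,b_p^2}, \label{thr}
\end{equation}
{\em with relative error $O(p^4b_{p-1})$. Here $b$ is the even solution
of Eq.~(\ref{b}) identified above.}

\section{Comparison with published MD simulations}

No simulations were performed for this paper. Those of
Ref.~\cite{HSKKS} concern $1.36\le\omega_L/\omega_m\le2.10$ and show one
LLM of each parity. Equation (\ref{thr}) is proved only for large $p$.
If it is nevertheless used at $p=2$, with
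$b_2\approx(x/\sqrt L)^3\approx0.054$, it places the third and fourth
LLMs near $\omega_L/\omega_m\approx5$ and $7$. This estimate would
explain why only two were seen.

In Ref.~\cite{SKH}, for a chain with a weak additional cubic term, the
even mode approaches the band edge as the ILM loses energy, while the
odd mode survives. Result 3 shows that in the quartic chain the last LLM
is never lost to the band.

\section{Discussion and Conclusions}

The prediction that an ILM binds linear local modes holds for the exact
equations, and it requires no minimum amplitude. The ILM of least action
is spectrally stable at every energy, so none of its LLMs grows
exponentially by parametric resonance. In the absence of a soft mode,
the oscillating part of the springs can only raise the LLM frequencies
above their RWA values.

The two known LLMs are not the whole spectrum. At high energy a new odd
mode and a new even mode appear whenever the mean stiffness of one more
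pair of bonds reaches about twice its harmonic value. The amplitude of
each bond is nearly the cube of that of its inner neighbor, which is why
the count grows as a double logarithm.

Some questions remain open. We have proved that the ILM is even and has
no soft mode only at high energy. At other energies the LLM of Result 3
could have exactly the frequency $\omega_L$. The constants in Result 4
have not been evaluated. Finally, the stability established here is
spectral, and it does not exclude slow nonlinear radiation through
combination frequencies of the ILM and its LLMs.

\begin{thebibliography}{99}

\bibitem{ST} A. S. Dolgov, Sov. Phys. Solid State {\bf 28}, 907 (1986);
A. J. Sievers and S. Takeno, Phys. Rev. Lett. {\bf 61}, 970 (1988).

\bibitem{Page} J. B. Page, Phys. Rev. B {\bf 41}, 7835 (1990).

\bibitem{review} S. Flach and A. V. Gorbach, Phys. Rep. {\bf 467}, 1
(2008).

\bibitem{AKK} S. Aubry, G. Kopidakis, and V. Kadelburg, Discrete Contin.
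Dyn. Syst. B {\bf 1}, 271 (2001).

\bibitem{James} G. James, C. R. Acad. Sci. Paris, S\'er. I {\bf 332},
581 (2001).

\bibitem{SPS} K. W. Sandusky, J. B. Page, and K. E. Schmidt, Phys. Rev.
B {\bf 46}, 6161 (1992).

\bibitem{Yosh} K. Yoshimura, RIMS K\^oky\^uroku No.~1989, article 1 (in
Japanese). For existence in the infinite chain see K. Yoshimura and
Y. Doi, J. Differential Equations {\bf 298}, 560 (2021).

\bibitem{AK} G. Arioli and H. Koch, Commun. Math. Phys. {\bf 372}, 1117
(2019).

\bibitem{internal} D. Chen, S. Aubry, and G. P. Tsironis, Phys. Rev.
Lett. {\bf 77}, 4776 (1996); M. Johansson and S. Aubry, Phys. Rev. E
{\bf 61}, 5864 (2000); S. Flach and A. Gorbach, Chaos {\bf 15}, 015112
(2005).

\bibitem{HSKKS} V. Hizhnyakov, A. Shelkan, M. Klopov, S. A. Kiselev, and
A. J. Sievers, Phys. Rev. B {\bf 73}, 224302 (2006); arXiv:1111.4048.

\bibitem{SKH} A. Shelkan, M. Klopov, and V. Hizhnyakov,
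arXiv:2612.24980.

\bibitem{DDE} G. Dell'Antonio, B. D'Onofrio, and I. Ekeland, C. R. Acad.
Sci. Paris, S\'er. I {\bf 315}, 1413 (1992); see also M. Abreu and
L. Macarini, arXiv:1411.2543.

\bibitem{Aubry} S. Aubry, Physica D {\bf 103}, 201 (1997).

\bibitem{KCP} P. G. Kevrekidis, J. Cuevas-Maraver, and D. E. Pelinovsky,
Phys. Rev. Lett. {\bf 117}, 094101 (2016).

\bibitem{homog} Yu. S. Kivshar, Phys. Rev. E {\bf 48}, R43 (1993);
S. Flach, Phys. Rev. E {\bf 51}, 1503 (1995); B. Dey, M. Eleftheriou,
S. Flach, and G. P. Tsironis, Phys. Rev. E {\bf 65}, 017601 (2001);
G. M. Chechin {\em et al.}, arXiv:nlin/0601034.

\bibitem{LL} E. H. Lieb and M. Loss, {\em Analysis}, 2nd ed. (AMS,
Providence, 2001).

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}
(Springer, Berlin, 1976), Chap.~VII.

\bibitem{Eastham} M. S. P. Eastham, {\em The Spectral Theory of Periodic
Differential Equations} (Scottish Academic Press, Edinburgh, 1973).

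\end{thebibliography}

\end{document}
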